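\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\ct}{ct}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\tM}{\widetilde M}

\begin{document}

\title{Curvature, dimension and local isoperimetry in Markov semi-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duggal, Malliaris, Melbourne and Roberto characterised the condition
$BE(\rho,\infty)$ by local inequalities attached to a function $M$ that obeys
a matrix condition, and left the finite-dimensional analogue open. We provide
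one. On weighted manifolds and for $\rho\ge0$, we show that $BE(\rho,n)$ is
equivalent to a local isoperimetric inequality for which every ball of the
model space is extremal. It is also equivalent to a local comparison
inequality for any one function $M$ that is convex and increasing in the
gradient. No matrix condition is needed. The local inequality contains, as
limiting cases, the Bakry--Ledoux inequality for the heat kernel, the
L\'evy--Gromov theorem and the sharp isoperimetric inequality under
non-negative Ricci curvature. For abstract Markov triples we obtain a
dimensional refinement of the original theorem for every $\rho\in\R$, and an
inequality of Bobkov type equivalent to $BE(0,n)$.
\end{abstract}

\maketitle

\section{Introduction}

Interpolation along a diffusion semi-group $P_t=e^{tL}$ turns the
Bakry--\'Emery condition
\[
BE(\rho,n):\qquad \Gamma_2(f)\ge\rho\,\Gamma(f)+\tfrac1n(Lf)^2
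\]
into inequalities for the measures $P_t(x,\cdot)$, called local inequalities;
see \cite{BGL}. For $n=\infty$ many of them are gathered in a theorem of
Duggal, Malliaris, Melbourne and Roberto \cite[Theorem 1.1]{DMMR}, which builds
on \cite{IV,BL96}. Let $I$ be an interval and let $M\in C^2(I\times\R_+)$ satisfy
\begin{equation}\label{matrix}
M_y\ge0,\qquad M_y\not\equiv0,\qquad
\begin{pmatrix}M_{xx}+2M_y&M_{xy}\\ M_{xy}&M_{yy}+\frac{M_y}{2y}\end{pmatrix}\ge0 .
\end{equation}
Set $g_\alpha(t)=\frac{1-e^{-2\rho t}}{\rho}+\alpha e^{-2\rho t}$, read as
$2t+\alpha$ if $\rho=0$. Their theorem says that $BE(\rho,\infty)$ is
equivalent to
\begin{equation}\label{dmmr}
M(P_tf,\alpha\Gamma(P_tf))\le P_tM(f,g_\alpha(t)\Gamma(f)),\qquad \alpha,t\ge0 .
\end{equation}
In \cite[Section 5.3]{DMMR} they look for an analogue under $BE(\rho,n)$. They
report that an ingredient seems to be missing, and that their method does not
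reach the sharp logarithmic Sobolev constant. Our main result is such an
analogue for $\rho\geq0$, sharp for every $M$.

Let $(E,\mu)$ be a complete connected Riemannian manifold with a smooth
positive density. Let $L$ be its weighted Laplacian, and assume $P_t1=1$. Fix a
real number $n>1$. By scaling we take $\rho\in\{0,n-1\}$. If $\rho>0$ we assume
that $E$ is compact, as is forced by $BE(\rho,n)$. Define
\begin{equation}\label{defK}
K_t=P_t\quad(\rho=0),\qquad
K_t=\frac{I_{\sqrt{\nu^2-L}}(r)}{I_\nu(r)},\quad r=\frac1{2t},\quad
\nu=\frac{n-1}2\quad(\rho=n-1),
\end{equation}
where $I_\nu$ is the modified Bessel function. In the second case $K_t$ is an
average of the operators $P_\tau$. On $\mathbb S^n$ its kernel is proportional
to $e^{r\,x\cdot y}$. A \emph{domain} is a non-empty, relatively compact open
set $A\ne E$ with smooth boundary. We write $\Per_{t,x}(A)$ for its perimeter
with respect to the measure $K_t(x,y)\mu(dy)$.

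The model is the operator $L^*=\partial^2+(n-1)\ct(\cdot)\,\partial$, where
$\ct R=1/R$ on $(0,\infty)$ if $\rho=0$, and $\ct R=\cot R$ on $(0,\pi)$ if
$\rho=n-1$. Let $K_t^*$ be obtained from $L^*$ by \eqref{defK}. Let
$k_t(d,R)\,dR$ be its kernel, with $d$ in the closed interval, and put
$V_t(d,R)=\int_0^Rk_t(d,\cdot)$. For integer $n$, $V_t$ and $k_t$ are the
measure and the perimeter of a ball of radius $R$ in $\R^n$ or $\mathbb S^n$,
seen from a point at distance $d$ from its centre. Given $t,x,d$, define a
radius $R=R(A)$ and a number $\cC(A)$ by
\[
V_t(d,R)=K_t\one_A(x),\qquad
\cC(A)=t\,\ct(R)\,\big[\partial_tK_t\one_A(x)-(\partial_tV_t)(d,R)\big].
\]
For a function $f$ put $R(s)=R(\{f>s\})$. Let $f^*$ be the non-increasing
function on the model with $\{f^*>s\}=[0,R(s))$, and let $z(s)=-1/R'(s)$ be its
slope at level $s$.

\begin{thm}\label{main}
Suppose that $\tM(x,z)=M(x,z^2)$ is of class $C^1$ on $I\times\R_+$, convex and
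non-decreasing in $z$, with $\tM_z\not\equiv0$. The following are equivalent.

$(i)$ $BE(\rho,n)$ holds.

$(ii)$ For all $t,x,d$ and every domain $A$,
\begin{equation}\label{iso}
\Per_{t,x}(A)+\cC(A)\ge k_t(d,R(A)).
\end{equation}

$(iii)$ For all $t,x,d$ and every smooth $f:E\to I$ such that $f-\min f$ has
compact support,
\begin{equation}\label{comp}
K_tM(f,\Gamma(f))(x)+\int \tM_z(s,z(s))\,\cC(\{f>s\})\,ds\ \ge\
K_t^*M(f^*,\Gamma(f^*))(d),
\end{equation}
whenever the integral converges absolutely.
\end{thm}

Every $M$ satisfying \eqref{matrix} is covered, because
$\tM_{zz}=4yM_{yy}+2M_y$. The rest of the matrix condition has disappeared. On
$\R^n$ and $\mathbb S^n$ there is equality in \eqref{iso} for every ball, and
in \eqref{comp} for every radially decreasing $f$, when $d$ is the distance
from $x$ to the centre. Thus, among all sets with given values of
$K_t\one_A(x)$ and $\partial_tK_t\one_A(x)$, a model ball with these values has
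the least perimeter. I have not found this statement in the literature, even
for the Gaussian measure on $\R^n$.

Theorem \ref{main} is limited to manifolds and to $\rho\ge0$, and for $\rho>0$
it concerns $K_t$ in place of $P_t$. The next result is much more elementary
and has none of these restrictions. For $n=\infty$ it is the theorem of
\cite{DMMR}. Put
$\cH(\varphi)=L\varphi-\frac{\Gamma(\varphi,\Gamma(\varphi))}{2\Gamma(\varphi)}$
where $\Gamma(\varphi)>0$, and $\cH(\varphi)=0$ elsewhere.

\begin{thm}\label{abstract}
Let $(E,\mu,\Gamma)$ be a Markov triple, $\rho\in\R$, $n\in(1,\infty]$, and let
$M$ satisfy \eqref{matrix}. Then $BE(\rho,n)$ holds if and only if, for all
$\alpha,t\ge0$ and all $f\in\mathcal A$ with values in $I$,
\begin{equation}\label{rem}
M(P_tf,\alpha\Gamma(P_tf))
+\frac2{n-1}\int_0^tg_\alpha(s)P_s\big[M_y\,\cH(P_{t-s}f)^2\big]ds
\le P_tM(f,g_\alpha(t)\Gamma(f)),
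\end{equation}
where $M_y$ is evaluated at $(P_{t-s}f,g_\alpha(s)\Gamma(P_{t-s}f))$.
\end{thm}

The closest predecessor of \eqref{iso} is the Gaussian isoperimetric inequality
of Bakry and Ledoux for $P_t(x,\cdot)$ \cite{BL96}. Its extensions to $RCD$
spaces \cite{AM} and, recently, to evolving metrics \cite{Ko,XDL} are
dimension-free. Local inequalities that do see the dimension are known for the
gradient, the variance and the entropy \cite{BL06,Wang,BBG}. The spherical
Bobkov inequality of \cite{BM} is sharp for hemispheres only. The global
inequalities that follow from Theorem \ref{main} in Section \ref{sec:iso} are
known, and hold in greater generality \cite{Mil,CM,Br,BK}. What is new is the
local inequality behind them. As far as I know, it also gives the first
semi-group proof of the finite-dimensional L\'evy--Gromov theorem.

Several ideas are borrowed. Composing a solution with the inverse of a model
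solution is the method of Kr\"oger and of Bakry and Qian \cite{Kr,BQ}. Our flat
monotonicity formula is patterned on the Li--Yau inequality \cite{LY} and on
Ni's version of Perelman's entropy \cite{Ni}, with the heat flow of a ball in
place of the heat kernel. The subordination \eqref{defK} is due to Hartman and
Watson \cite{HW}, and the $\Gamma_2$ calculus on cones to Ketterer \cite{Ke}.
The step from sets to functions is the usual symmetrization argument
\cite{BeM,Eh}, used for heat kernel measures in \cite{Ko}.

The paper proceeds as follows. Section \ref{sec:set} describes the models and
states the key estimate. Section \ref{sec:rem} proves Theorem \ref{abstract}.
The key estimate is proved in Section \ref{sec:flat} for $\rho=0$, together
with an inequality of Bobkov type, and in Section \ref{sec:cone} for $\rho>0$.
Section \ref{sec:iso} proves Theorem \ref{main} and gives examples.

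\section{The setting and its models}\label{sec:set}

\subsection{Markov triples}
For Theorems \ref{abstract} and \ref{bobkov} we keep the conventions of
\cite{DMMR,BGL}. The algebra $\mathcal A$ consists of bounded functions,
contains the constants, and is stable under $L$, $P_t$ and smooth compositions.
Identities hold pointwise, and interpolations may be differentiated. In Theorem
\ref{abstract} with $n<\infty$ we also assume that at each point
$\Gamma(\varphi)>0$ for some $\varphi\in\mathcal A$.

\subsection{Bessel functions}
For $a>0$ let $\Lambda_a(y)=\sum_{i\ge0}\frac{y^i}{4^i\,i!\,(a)_i}$. Then
$\Lambda_a(y^2)$ is a multiple of $y^{1-a}I_{a-1}(y)$, and
\begin{equation}\label{rec}
\Lambda_a'=\frac{\Lambda_{a+1}}{4a},\qquad
a\Lambda_{a+1}+y\Lambda_{a+1}'=a\Lambda_a .
\end{equation}
Write $\Lambda=\Lambda_{n/2+1}$. One has $\Lambda(y)=\prod_i(1+y/j_i^2)$, where
$j=j_1<j_2<\dots$ are the positive zeros of $J_{n/2}$ \cite[\S15.41]{Wat}. Hence
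\begin{equation}\label{sign}
\Lambda>0,\quad(\log\Lambda)'>0,\quad(\log\Lambda)''<0\ \text{ on }(-j^2,\infty),
\qquad \Lambda'(-j^2)>0>\Lambda_{n/2}(-j^2).
\end{equation}

\subsection{The operators $K_t$ for $\rho>0$}
Put $h(r)=\Lambda_{\nu+1}(r^2)$ and
$\kappa_\lambda(r)=I_{\sqrt{\nu^2+\lambda}}(r)/I_\nu(r)$. By \cite{HW},
$I_{\sqrt\lambda}(r)/I_0(r)$ is the Laplace transform in $\lambda$ of a
probability measure on $(0,\infty)$. Tilting this measure, we get
$\kappa_\lambda(r)=\E e^{-\lambda T}$ for some random time $T=T_r$. So
$K_t=\E P_T$ is a symmetric Markov operator. The power series of the Bessel
function gives
\begin{equation}\label{decay}
\frac{\kappa_\lambda(r)}{\kappa_\lambda(r')}\le
\frac{h(r')}{h(r)}\Big(\frac r{r'}\Big)^{\sqrt{\nu^2+\lambda}-\nu},\qquad r<r'.
\end{equation}
With Weyl's law, this justifies termwise differentiation of the eigenfunction
expansions below. Bessel's equation reads
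$(r^nh^2\kappa_\lambda')'=\lambda r^{n-2}h^2\kappa_\lambda$, that is,
\begin{equation}\label{J}
\kappa_\lambda'=\lambda J\kappa_\lambda,\qquad
J\phi(r)=\frac1{r^nh(r)^2}\int_0^ry^{n-2}h(y)^2\phi(y)\,dy .
\end{equation}
As $r\to\infty$ we have $\kappa_\lambda\to1$ and $J1\sim\frac1{2r^2}$, so that
$\bar t(r):=\int_r^\infty J1\sim t$. Integrating \eqref{J} gives first
$0\le1-\kappa_\lambda\le\lambda\bar t$, and then
$0\le\kappa_\lambda-1+\lambda\bar t\le\lambda^2\int_r^\infty J\bar t
\sim\lambda^2t^2/2$. Thus $\E T\sim t$ and $\E T^2\le(1+o(1))t^2$. Therefore,
as $t\to0$,
\begin{equation}\label{short}
T/t\to1\text{ in }L^2,\qquad K_t\varphi=\varphi+tL\varphi+o(t),\qquad
t\partial_tK_t\varphi=O(t).
\end{equation}
The last two hold uniformly for $\varphi$ in bounded subsets of $C^\infty(E)$.

\subsection{The model kernels}
The formula for the Bessel heat kernel and Gegenbauer's expansion
\cite[\S11.5]{Wat} give, with normalising constants $C_n$ and $C_n'$,
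\begin{align*}
k_t(d,R)&=2C_nR^{n-1}(4t)^{-n/2}e^{-(d^2+R^2)/4t}
\Lambda_{n/2}\big(d^2R^2/4t^2\big)&&(\rho=0),\\
k_t(d,R)&=C_n'\,h(r)^{-1}\sin^{n-1}\!R\;e^{r\cos d\cos R}
\Lambda_{n/2}\big(r^2\sin^2\!d\,\sin^2\!R\big)&&(\rho=n-1).
\end{align*}
Let $\omega(y)=y^2/4$ in the first case and $\omega(y)=(1-\cos y)/2$ in the
second. Let $d,R$ range over a compact subset of the open interval. The
asymptotic series of $I_a$ at infinity may be differentiated, and it shows that
\begin{equation}\label{M1}
k_t(d,R)=(4\pi t)^{-1/2}e^{-\omega(d-R)/t}\,\vartheta(t,d,R),
\end{equation}
where $\vartheta$ is smooth and positive up to $t=0$, and $\vartheta(0,R,R)=1$.
Now integrate in $R$, using $\Lambda_{n/2}(y^2)\le e^y$ near the endpoints.
With $\Phi$ the standard Gaussian distribution function, we get uniformly, as
$t\to0$,
\begin{equation}\label{M2}
V_t(d,R)=\Phi\Big(\frac{R-d}{\sqrt{2t}}\Big)+o(1),\qquad
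|V_t(d,R)-\one_{d<R}|+|t\partial_tV_t(d,R)|\le Ce^{-(d-R)^2/Ct}.
\end{equation}

The following estimate carries all the curvature information in
$(i)\Rightarrow(ii)$.

\begin{prop}\label{key}
Assume $BE(\rho,n)$ and fix $R$. There is a function $S(t,v)$, smooth, bounded
and concave in $v\in(0,1)$ for each $t>0$, such that for all $d$
\begin{equation}\label{S}
\begin{gathered}
S(t,V_t(d,R))=k_t(d,R)+t\ct(R)\,\partial_tV_t(d,R),\\
S_v(t,V_t(d,R))=\frac{\beta(d-R)}{2t}+O(1)\qquad(t\to0).
\end{gathered}
\end{equation}
Here $\beta(y)=y+O(y^2)$ is smooth, and the $O(1)$ does not depend on $d$.
Moreover, for all $t,x$ there are smooth probability densities $w_\tau$,
converging to $K_t(x,\cdot)$ in $C^\infty_{\rm loc}$ as $\tau\to0$, such that
every domain $A$ satisfies
\begin{equation}\label{keyineq}
S(t,K_t\one_A(x))-t\ct(R)\,\partial_tK_t\one_A(x)\le
\liminf_{\tau\to0}\int S(\tau,K_\tau\one_A)\,w_\tau\,d\mu .
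\end{equation}
For $\rho=0$ one can take $w_\tau=K_{t-\tau}(x,\cdot)$.
\end{prop}

\section{Dimension as a remainder in semi-group interpolation}\label{sec:rem}

We use Bakry's self-improvement device; compare \cite{BQ,St}. Let
$\varphi\in\mathcal A$, and fix a point $x$ where $y:=\Gamma(\varphi)(x)>0$. Put
\[
a=\frac{\Gamma(\varphi,\Gamma(\varphi))(x)}{2y},\qquad
\eta=\Gamma(\varphi)-2a\varphi,\qquad B=\frac{\Gamma(\eta)(x)}{2y}.
\]
At $x$ we have $\Gamma(\varphi,\eta)=0$, $L\varphi=\cH(\varphi)+a$ and
$\Gamma(\Gamma(\varphi))/4y=a^2+B/2$. For $\theta\in\R$ let
\[
\varphi_\theta=\varphi+\frac{\varphi-\varphi(x)}{2y}
\Big[(\theta-a)(\varphi-\varphi(x))-(\eta-\eta(x))\Big].
\]
The chain rules for $L$, $\Gamma$ and $\Gamma_2$ give, at $x$,
\begin{equation}\label{theta}
\Gamma(\varphi_\theta)=y,\quad L\varphi_\theta=\cH(\varphi)+\theta,\quad
\Gamma(\Gamma(\varphi_\theta))=4\theta^2y,\quad
\Gamma_2(\varphi_\theta)=\Gamma_2(\varphi)-a^2-B+\theta^2 .
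\end{equation}

\begin{proof}[Proof of Theorem \ref{abstract}]
Set $\varphi=P_{t-s}f$ and $Y=g_\alpha(s)\Gamma(\varphi)$. Since
$g_\alpha'+2\rho g_\alpha=2$, the computation of \cite{DMMR} gives
\begin{multline}\label{Hprime}
\frac d{ds}P_sM(\varphi,Y)=P_s\Big[(M_{xx}+2M_y)\Gamma(\varphi)
+2M_{xy}\Gamma(\varphi,Y)+M_{yy}\Gamma(Y)\\
+2g_\alpha M_y\big(\Gamma_2(\varphi)-\rho\Gamma(\varphi)\big)\Big].
\end{multline}
Applying $BE(\rho,n)$ to $\varphi_\theta$ with $\theta=\cH(\varphi)/(n-1)$, we find
\[
\Gamma_2(\varphi)-\rho\Gamma(\varphi)\ge
\frac{\Gamma(\Gamma(\varphi))}{4\Gamma(\varphi)}+\frac{\cH(\varphi)^2}{n-1}
\qquad\text{where }\Gamma(\varphi)>0 .
\]
At such points \eqref{matrix} shows that the bracket in \eqref{Hprime} is at
least $\frac2{n-1}g_\alpha M_y\cH(\varphi)^2$. Where $\Gamma(\varphi)=0$ we have
$\Gamma(Y)=0$, and the bracket equals $2g_\alpha M_y\Gamma_2(\varphi)\ge0$.
Integration in $s$ gives \eqref{rem}.

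Conversely, choose an interior point $(s_0,y_0)$ where $M_y>0$, and let
$\varphi,x,y$ be as in \eqref{theta}. Apply \eqref{rem} with
$f=s_0+\varepsilon(\varphi_0-\varphi_0(x))$ and $\alpha=y_0/(\varepsilon^2y)$.
Insert in the remainder a smooth cut-off that vanishes where
$\Gamma(P_{t-s}f)$ is small, and differentiate at $t=0$. As
$\Gamma(\Gamma(\varphi_0))(x)=0$, the terms in $M_{xy}$ and $M_{yy}$ vanish.
(This is why we pass to $\varphi_0$: the term in $M_{yy}$ would otherwise
survive the limit.) We obtain, at $x$,
\[
\varepsilon^2y\,(M_{xx}+2M_y)+\frac{2y_0}{y}M_y
\Big[\Gamma_2(\varphi_0)-\rho y-\frac{\cH(\varphi)^2}{n-1}\Big]\ge0 .
\]
Let $\varepsilon\to0$. By \eqref{theta},
$\Gamma_2(\varphi)-\rho y\ge a^2+\cH(\varphi)^2/(n-1)\ge(L\varphi)^2/n$.
It remains to treat a point where $\Gamma(\varphi)=0$. There
$\Gamma_2(\varphi)=\frac12L\Gamma(\varphi)\ge0$, which settles $n=\infty$. For
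$n<\infty$, replace $\varphi$ by $\varphi+\varepsilon\psi$ with
$\Gamma(\psi)(x)>0$, and let $\varepsilon\to0$.
\end{proof}

\section{Euclidean balls as barriers}\label{sec:flat}

Here $\rho=0$ and $R$ is fixed. Put $a=R^2/4t$ and, for all real $\ell$,
\[
\Psi(t,\ell)=C_n\int_0^ae^{-y-\ell}y^{n/2-1}\Lambda_{n/2}(4y\ell)\,dy,
\qquad\text{so that}\quad V_t(d,R)=\Psi(t,d^2/4t).
\]
Negative values of $\ell$ do not correspond to any ball, but we will need
them. Define $m$, $b$ and $p$ by
\begin{equation}\label{mb}
\begin{gathered}
m=-\Psi_\ell=\tfrac2nC_ne^{-a-\ell}a^{n/2}\Lambda(4a\ell),\qquad
p=\partial_\ell\log\Lambda(4a\ell),\\
b=-t\partial_t\Psi=C_ne^{-a-\ell}a^{n/2}\Lambda_{n/2}(4a\ell)=m\big(\tfrac n2+\ell p\big).
\end{gathered}
\end{equation}
The formula for $m$ is checked by differentiating in $a$ and using
\eqref{rec}. On $\ell>\ell_*:=-j^2/4a$ we have $m>0$ and $p_\ell<0$, by
\eqref{sign}. Also $m_\ell=(p-1)m$ and $t\partial_tp=-p-\ell p_\ell$.

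\begin{lem}
The map $\Psi(t,\cdot)$ is a decreasing diffeomorphism from $(\ell_*,\infty)$
onto an interval containing $(0,1]$.
\end{lem}

\begin{proof}
Clearly $\Psi\to0$ as $\ell\to\infty$. At $\ell_*$ we have $m=0$, and $b<0$ by
\eqref{sign}. So $\Psi(t,\ell_*(t))$ has derivative $-b/t>0$. It is also at
least $\Psi(t,0)$, which tends to $1$ as $t\to0$. Hence it exceeds $1$.
\end{proof}

We may therefore regard $Z=b+\ell m$ as a function of $t$ and
$v=\Psi(t,\ell)\in(0,1)$. From \eqref{rec} and \eqref{mb}, with $a$ and $\ell$
as independent variables,
\[
a\,m_a=b-am=-b_\ell,\qquad a\,b_a=(\tfrac n2-a)b+a\ell m,\qquad
\ell m_\ell=b-(\tfrac n2+\ell)m .
\]
These give $Z_\ell=-m(\ell-a+\frac n2-1)$ and $aZ_a=(\ell-a+\frac n2)b$. In the
variables $(t,v)$ this becomes
\begin{equation}\label{Z}
Z_v=\ell-a+\tfrac n2-1,\qquad Z_{vv}=-1/m,\qquad \partial_tZ=-b/t .
\end{equation}
Now $k_t=2b/R$ and $t\partial_tV_t=\ell m-b$. So $S=Z/R$ satisfies \eqref{S},
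with $\beta(y)=y+y^2/2R$. It is concave and bounded in $v$.

\begin{lem}\label{flatmono}
Let $u$ solve $\partial_tu=Lu$, with values in $(0,1)$. Define $\ell$ by
$u=\Psi(t,\ell)$, and set
\[
D=\Gamma(\ell)-\ell/t,\qquad W=Z(t,u)-tLu,\qquad \Omega=\Gamma(u)/m-Lu-b/t .
\]
Then $(\partial_t-L)W=\Omega$, and
\begin{equation}\label{flatid}
(\partial_t-L)(t^2\Omega)=-t^2m\Big[2\Big(\Gamma_2(\ell)-\frac{L\ell}t
+\frac n{4t^2}\Big)-p_\ell D^2\Big].
\end{equation}
Under $BE(0,n)$ the bracket is non-negative.
\end{lem}

\begin{proof}
The first identity follows from \eqref{Z}. By \eqref{mb}, $\Omega=mQ$ with
$Q=\partial_t\ell+\Gamma(\ell)$, and the heat equation reads
\begin{equation}\label{elleq}
Q=L\ell-\frac n{2t}+pD .
\end{equation}
Let $\cL=L+2(p-1)\Gamma(\ell,\cdot)=L+2\Gamma(\log m,\cdot)$. Applying
$\partial_t$, and then $2\Gamma(\ell,\cdot)$, to \eqref{elleq} gives
\begin{align*}
(\partial_t-\cL)\partial_t\ell&=\frac n{2t^2}+(\partial_tp+p_\ell\,\partial_t\ell)D
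-\frac pt\Big(\partial_t\ell-\frac\ell t\Big),\\
(\partial_t-\cL)\Gamma(\ell)&=-2\Gamma_2(\ell)+2\Big(p_\ell D-\frac pt\Big)\Gamma(\ell).
\end{align*}
Adding these, and using $t\partial_tp=-p-\ell p_\ell$, we get
\[
(\partial_t-\cL)Q=-2\Gamma_2(\ell)+\frac n{2t^2}-\frac{2pD}t+p_\ell D^2
+\Big(p_\ell D-\frac pt\Big)Q .
\]
On the other hand $t\partial_tm=\partial_\ell[m(\frac n2+\ell p)]$ at fixed
$\ell$. With \eqref{elleq} this yields
$(\partial_t-L)[m(t,\ell)]=-m(p_\ell D-p/t)$. So the multiples of $Q$ cancel in
\[
(\partial_t-L)\Omega=m(\partial_t-\cL)Q+Q(\partial_t-L)m .
\]
Adding $2\Omega/t$ and using \eqref{elleq} once more gives \eqref{flatid}.
Finally, $p_\ell<0$, and under $BE(0,n)$ the inner parenthesis in
\eqref{flatid} is at least $\frac1n(L\ell-\frac n{2t})^2$.
\end{proof}

Only the diffusion property was used. The lemma therefore gives a first-order
inequality of Bobkov type on any Markov triple.

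\begin{thm}\label{bobkov}
Fix $R>0$. A Markov triple satisfies $BE(0,n)$ if and only if, for all
$\alpha,t>0$ and all $f\in\mathcal A$ with values in a compact subset of $(0,1)$,
\begin{multline*}
Z(\alpha+t,P_tf)\le P_t\Big[Z(\alpha,f)+\frac{\alpha t}{\alpha+t}
\big(\partial_tZ(\alpha,f)-Z_{vv}(\alpha,f)\Gamma(f)\big)\Big]
+\frac{t^2}{\alpha+t}LP_tf .
\end{multline*}
\end{thm}

\begin{proof}
Apply Lemma \ref{flatmono} to $u(\tau)=P_{\tau-\alpha}f$, and put
$G=W+(\frac1\tau-\frac1{\alpha+t})\tau^2\Omega$. The stated inequality is
$G(\alpha+t)\le P_tG(\alpha)$. Moreover
\[
(\partial_\tau-L)G=\Big(\frac1\tau-\frac1{\alpha+t}\Big)(\partial_\tau-L)(\tau^2\Omega).
\]
Under $BE(0,n)$ this is non-positive for $\alpha\le\tau\le\alpha+t$, and the
inequality follows. Conversely, divide the inequality by $t^2$ and let
$t\to0$. We find that the bracket in \eqref{flatid} is non-negative at time
$\alpha$, for every $f$. Given $\varphi$, $x$ and $\varepsilon\in\R$, take
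$f=\Psi(\alpha,\ell)$ with $\ell=\chi(\varepsilon\varphi+c)$. Here $c$ is chosen
so that $\varepsilon\varphi(x)+c=\alpha\varepsilon^2\Gamma(\varphi)(x)$, and
$\chi$ is a smooth truncation equal to the identity near this value. Then
$D(x)=0$, so
$\varepsilon^2\Gamma_2(\varphi)-\varepsilon L\varphi/\alpha+n/4\alpha^2\ge0$ at
$x$. As $\varepsilon$ is arbitrary, $\Gamma_2(\varphi)\ge(L\varphi)^2/n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $\rho=0$]
Let $f$ be smooth, constant outside a compact set, with values in $(0,1)$. Let
$u=P_tf$. Then $u$ stays in a compact subset of $(0,1)$, and $\Gamma(u)$ and
$Lu$ are bounded. So $W$ and $\Omega$ are bounded on $[\tau,t]\times E$ for
$\tau>0$. Since $P_t1=1$, It\^o's formula shows that a bounded subsolution of
the heat equation is dominated by the heat flow of its initial value.

As $t\to0$, \eqref{M2} shows that $\ell=d^2/4t$ with $d=R+O(\sqrt t)$,
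uniformly on $E$. Then $b>0$, and $m\ge c\sqrt t$ by \eqref{mb} and the
asymptotics of $I_{n/2}$. Hence $\sup_Et^2\Omega\le O(t^{3/2})$. As $t^2\Omega$
is a subsolution, $\Omega\le0$. It follows that $W$ is a subsolution, so
\[
Z(t,P_tf)-tLP_tf\le P_{t-\tau}Z(\tau,P_\tau f)-\tau LP_tf .
\]
Let $f\to\one_A$ almost everywhere, divide by $R$, and let $\tau\to0$.
\end{proof}

\section{Spherical caps and a passage to the cone}\label{sec:cone}

Here $\rho=n-1$. We fix $R$ and write $c=\cos R$, $s=\sin R$ and
$\sigma=r^2/2$. In this section $\nabla$ is the gradient of the cone
$(0,\infty)\times E$, with metric $dr^2+r^2g_E$, and
\[
\Delta=\partial_r^2+\frac nr\partial_r+\frac1{r^2}L .
\]
The Hessian of $\sigma$ is the metric, $\Delta\sigma=n+1$, and
$\Delta(r\partial_rF)=(r\partial_r+2)\Delta F$. Bochner's formula (see
\cite{Ke}) gives
\[
\Gamma_2^\Delta(F)=F_{rr}^2+\frac2{r^2}\Gamma\Big(F_r-\frac Fr\Big)
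+\frac1{r^4}\Big[\Gamma_2(F)-(n-1)\Gamma(F)+2rF_rLF+nr^2F_r^2\Big].
\]
Under $BE(n-1,n)$ the bracket is at least $(LF+nrF_r)^2/n$, so
$\Gamma_2^\Delta\ge0$. By Bessel's equation, $F=h(r)K_tf$ solves $\Delta F=F$.
We now repeat the scheme of Section \ref{sec:flat} for this elliptic equation.

Define the entire function
\[
\Psi(\sigma,\xi)=C_n'\int_c^1(1-y^2)^{n/2-1}e^{\xi y}
\Lambda_{n/2}\big((1-y^2)(2\sigma-\xi^2)\big)\,dy,
\]
so that $\Psi(\sigma,r\cos d)=h(r)V_t(d,R)$. The equation $\Delta F=F$ of the
model reads
\[
\cD\Psi=0,\qquad \cD=\partial_\xi^2+2\xi\partial_\xi\partial_\sigma
+2\sigma\partial_\sigma^2+(n+1)\partial_\sigma-1 .
\]
This holds for $|\xi|<r$, hence everywhere. By \eqref{rec}, the
$\xi$-derivative of the integrand equals
$-\frac1n\partial_y[(1-y^2)^{n/2}e^{\xi y}\Lambda((1-y^2)(2\sigma-\xi^2))]$. Thus
\begin{equation}\label{msph}
m:=\Psi_\xi=\tfrac1nC_n's^ne^{c\xi}\Lambda(2s^2\eta),\qquad \eta=\sigma-\xi^2/2 .
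\end{equation}
Let $p(\eta)=\partial_\eta\log\Lambda(2s^2\eta)$ and
$\xi_*=(2\sigma+j^2/s^2)^{1/2}$. For $|\xi|<\xi_*$ we have $m>0$ and $p>0>p'$,
by \eqref{sign}. Also $m_\sigma=pm$ and $m_\xi=(c-\xi p)m$.

\begin{lem}\label{range}
For all $\sigma\ge0$, $\Psi(\sigma,-\xi_*)<0$ and $\Psi(\sigma,\xi_*)>h$.
\end{lem}

\begin{proof}
Let $G(\sigma)=\Psi(\sigma,-\xi_*(\sigma))$. Along the curve $\xi=-\xi_*$ we
have $m=0$, $m_\sigma>0$, $d\xi/d\sigma=1/\xi$ and $m_\xi=-\xi m_\sigma$. So
$G'=\Psi_\sigma$ and $G''=\Psi_{\sigma\sigma}+m_\sigma/\xi$. Then $\cD\Psi=0$ gives
\[
2\sigma G''+(n+1)G'-G=m_\sigma\,\frac{2\sigma-\xi^2}{\xi}>0 .
\]
In the variable $r$ this says that $(r^nh^2(G/h)')'>0$. So $G/h$ is strictly
increasing. But $G/h\le V_t(\pi,R)$, which tends to $0$ as $r\to\infty$. Hence
$G<0$. The second claim follows from the first, because $h-\Psi(\sigma,-\xi)$
is the function $\Psi$ associated with the radius $\pi-R$.
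\end{proof}

Let $\Sigma=\partial_R\Psi-\frac cs(2\sigma\Psi_\sigma+\xi\Psi_\xi)$. The
operator $2\sigma\partial_\sigma+\xi\partial_\xi$ is $r\partial_r$, so
$\cD\Sigma=-\frac{2c}s\Psi$. By \eqref{msph},
\[
\partial_R\log m=\frac{nc}s-s\xi+\frac{2c}s\eta p,\qquad
2\sigma m_\sigma+\xi m_\xi=(c\xi+2\eta p)m .
\]
It follows that
\begin{equation}\label{Sigma}
\Sigma_\xi=\frac{(n-1)c-\xi}{s}\,m .
\end{equation}
For $v\in(0,1)$, Lemma \ref{range} defines $\xi\in(-\xi_*,\xi_*)$ by
$\Psi(\sigma,\xi)=hv$. We set
\[
S(t,v)=\frac{\Sigma(\sigma,\xi)}h+\frac cs\,\frac{rh'}h\,v .
\]
Then $sS_v=(n-1)c-\xi+c\,rh'/h$, so $S$ is concave in $v$. It is bounded for
each $t$. We have $t\partial_t=-r\partial_r$ and $rh'/h=r+O(1)$. So \eqref{S}
holds, with $\beta(y)=(\cos R-\cos(R+y))/\sin R$.

\begin{lem}\label{conemono}
Let $F=hu$ solve $\Delta F=F$, with $0<u<1$. Define $\xi$ by
$F=\Psi(\sigma,\xi)$, and set
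\[
Q=|\nabla\xi|^2-1,\qquad D=r\partial_r\xi-\xi,\qquad \Omega=mQ,\qquad
W=S(t,u)+\tfrac cs\,r\partial_ru .
\]
Then $(\Delta-1)(hW)=-\Omega/s$, and
\begin{equation}\label{coneid}
(\Delta-1)\Omega=m\big[2\Gamma_2^\Delta(\xi)+pQ^2-p'(2D-\xi Q)^2\big].
\end{equation}
\end{lem}

\begin{proof}
For any smooth $G(\sigma,\xi)$ the chain rule gives
$(\Delta-1)G=\cD G+G_\xi\Delta\xi+G_{\xi\xi}Q+2G_{\xi\sigma}D$. Taking $G=\Psi$,
we obtain
\begin{equation}\label{xieq}
\Delta\xi+(c-\xi p)Q+2pD=0 .
\end{equation}
Substituting this back,
\begin{equation}\label{chain}
(\Delta-1)G=\cD G+m\big[(G_\xi/m)_\xi\,Q+2(G_\xi/m)_\sigma D\big].
\end{equation}
By \eqref{Sigma}, $(\Delta-1)\Sigma=-\frac{2c}sF-\Omega/s$. Since
$hW=\Sigma+\frac csrF_r$ and $(\Delta-1)(rF_r)=2F$, the first identity follows.

Next, $\nabla\xi\cdot\nabla\eta=D-\xi Q$. Also
$\nabla\xi\cdot\nabla D=\frac12\nabla\sigma\cdot\nabla Q$, because the Hessian
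of $\sigma$ is the metric. Differentiating \eqref{xieq} along $\nabla\xi$ gives
\[
\Delta Q+2\nabla\log m\cdot\nabla Q
=2\Gamma_2^\Delta(\xi)+2pQ(Q+1)+2p'(D-\xi Q)(\xi Q-2D).
\]
Differentiating $\cD\Psi=0$ in $\xi$ gives $\cD m=-2pm$. So, by \eqref{chain},
\[
(\Delta-1)m=m\big[-2p-pQ+\xi p'(\xi Q-2D)\big].
\]
Multiply the first of these two identities by $m$ and the second by $Q$. Their
sum is \eqref{coneid}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $\rho=n-1$]
Call $w$ a subsolution if $(\Delta-1)(hw)\ge0$. The operator
$w\mapsto h^{-1}(\Delta-1)(hw)$ has no term of order zero. It annihilates
$\int_r^{r'}y^{-n}h(y)^{-2}dy$, which tends to $+\infty$ as $r\to0$. So a
subsolution on $(0,r']\times E$ that is bounded above does not exceed its
maximum on $\{r=r'\}$.

Let $f$ be smooth with values in $(0,1)$, and let $u=K_tf$. By \eqref{coneid},
$\Omega/h$ is a subsolution. We examine the two ends of the cone.

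By Lichnerowicz's bound, every non-zero eigenvalue $\lambda$ of $-L$ is at
least $n$, that is, $\sqrt{\nu^2+\lambda}-\nu\ge1$. So \eqref{decay} and
\eqref{J} show that $|\nabla u|$ is bounded as $r\to0$. By Lemma \ref{range},
$(\sigma,\xi)$ then stays in a compact subset of $\{|\xi|<\xi_*\}$. Hence
$\Omega$ and $W$ are bounded near $r=0$.

As $r\to\infty$ we have $|\nabla u|=O(1/r)$, by \eqref{short} and
$\Gamma(K_tf)\le\|\Gamma(f)\|_\infty$. By \eqref{M2}, $\xi=r\cos d$ with
$d=R+O(r^{-1/2})$. Then $m/h$ is of exact order $r^{-1/2}$, by \eqref{msph}.
The derivative of $\Psi/h$ in $r$ at fixed $\xi$ equals
$\partial_rV_t(d,R)-(m/h)\cos d$, which is $O(r^{-1/2})$ by \eqref{M2}. Since
$(m/h)\nabla\xi=\nabla u-\partial_r(\Psi/h)\nabla r$, the gradient $\nabla\xi$
is bounded. Therefore $\Omega/h\to0$ uniformly.

The maximum principle now gives $\Omega\le0$, so $W$ is a subsolution. Let
$\tau<t$ and $r'=1/2\tau$. The spectral multiplier
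$\kappa_\lambda(r)/\kappa_\lambda(r')$ produces the bounded solution on
$(0,r']\times E$ with given smooth values on $\{r=r'\}$. By the maximum
principle its kernel at $x$ is a probability density $w_\tau$, and
\[
W(r,x)\le\int W(r',\cdot)\,w_\tau\,d\mu .
\]
By \eqref{decay} and the monotonicity of $\kappa_\lambda$ in $r$, the densities
$w_\tau$ are smooth and converge to $K_t(x,\cdot)$ in $C^\infty$. Let
$f\to\one_A$. By symmetry and \eqref{short},
$\int w_\tau\,\tau\partial_\tau K_\tau\one_A\,d\mu
=\int_A(\tau\partial_\tau K_\tau)w_\tau\,d\mu=O(\tau)$.
This proves \eqref{keyineq}.
\end{proof}

\section{From barriers to local inequalities}\label{sec:iso}

Given a domain $A$, we let $\delta$ be a smooth function that equals the signed
distance to $\partial A$ near $\partial A$, and is negative in $A$. We choose
it with small supremum norm, non-zero off $\partial A$, and constant outside a
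compact set.

\begin{proof}[Proof of Theorem \ref{main}, $(i)\Rightarrow(ii)$]
Take $R=R(A)$ and write $q=\Per_{t,x}(A)$. By \eqref{S}, the left side of
\eqref{keyineq} is $k_t(d,R)-\cC(A)$. So it suffices to bound the right side by
$q$. Put $u_\tau=K_\tau\one_A$ and $v_\tau=V_\tau(R+\delta,R)$. By concavity
and \eqref{S},
\[
S(\tau,u_\tau)\le S(\tau,v_\tau)
+\Big(\frac{\beta(\delta)}{2\tau}+O(1)\Big)(u_\tau-v_\tau).
\]
We integrate against $w_\tau\,d\mu$ and let $\tau\to0$. By \eqref{S},
\eqref{M1} and \eqref{M2}, the first term tends to $q$. The $O(1)$ term tends
to $0$, since $u_\tau$ and $v_\tau$ both tend to $\one_A$. By \eqref{M2},
\[
\frac1{2\tau}\int\beta(\delta)(v_\tau-\one_A)w_\tau\,d\mu\ \longrightarrow\
q\int_\R|y|\Phi(-|y|)\,dy=\frac q2 .
\]
By symmetry of $K_\tau$, \eqref{short} and the divergence theorem,
\begin{multline*}
\frac1{2\tau}\int\beta(\delta)(u_\tau-\one_A)w_\tau\,d\mu
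=\frac1{2\tau}\int_A(K_\tau-\mathrm{Id})\big(\beta(\delta)w_\tau\big)\,d\mu\\
\longrightarrow\ \frac12\int_AL\big(\beta(\delta)K_t(x,\cdot)\big)\,d\mu=\frac q2 .
\end{multline*}
This limit is also valid for $\rho=0$ and non-compact $E$. Indeed,
$\beta(\delta)w_\tau$ is a multiple of $w_\tau$ plus a compactly supported
function, and $P_\tau w_\tau=K_t(x,\cdot)$. The two halves cancel, and the
bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(ii)\Rightarrow(iii)$]
We may assume that $f$ is not constant. By Sard's theorem, the set $U$ of its
regular values is open and of full measure in $(\min f,\max f)$. On that
interval $R(s)$ is strictly decreasing, and on $U$ it is smooth with $R'<0$.
Hence $f^*$ is continuous and monotone, and it maps null sets to null sets. So
it is locally absolutely continuous. If we set $z=0$ off $U$, then
$|(f^*)'|=z(f^*)$ almost everywhere. The law of $f$ under $K_t(x,\cdot)$ is
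that of $f^*$ under $K_t^*(d,\cdot)$. The right side of \eqref{comp} therefore
equals $K_t\tM(f,z(f))(x)$.

On $U$ this law has density $k_t(d,R(s))/z(s)$. Let $a(s)=\tM_z(s,z(s))\ge0$,
and let $U'\subset U$ be compact. By convexity, the co-area formula and $(ii)$,
\begin{align*}
K_t\Big[\one_{U'}(f)\big(\tM(f,|\nabla f|)-\tM(f,z(f))\big)\Big](x)
&\ge K_t\big[\one_{U'}(f)\,a(f)(|\nabla f|-z(f))\big](x)\\
&=\int_{U'}a(s)\big[\Per_{t,x}(\{f>s\})-k_t(d,R(s))\big]ds\\
&\ge-\int_{U'}a(s)\,\cC(\{f>s\})\,ds .
\end{align*}
Where $f\notin U$ we have $\tM(f,|\nabla f|)\ge\tM(f,0)=\tM(f,z(f))$. Finally,
$\tM(f,|\nabla f|)$ is bounded and $\tM(f,z(f))$ is bounded below, so we may
let $U'$ increase to $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(iii)\Rightarrow(i)$]
Let $A$ be a domain and $x\in\partial A$. Put $H=L\delta(x)$ and
$G=\Gamma_2(\delta)(x)=-\Gamma(\delta,L\delta)(x)$. We claim that
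\begin{equation}\label{claim}
G\ge G^*:=\rho+H^2/(n-1).
\end{equation}
Both sides depend only on the germ of $\partial A$ at $x$, and not on its
orientation. When $\rho=0$ we may therefore assume $H>0$. The case $H=0$
follows by continuity, unless $E$ is one-dimensional with locally constant
density, in which case $G=0$. So we can write $H=(n-1)\ct R_0$. We take
$d=R_0$. For the set $[0,R_0)$ of the model, the two invariants are $H$ and
$G^*$.

\emph{Step 1: back to sets.}
Write $q=\Per_{t,x}(A)$, $k=k_t(d,R(A))$ and $\theta=k/q$. Let $\psi$ be
smooth, constant on $(-\infty,-1]$, zero on $[1,\infty)$, with $\psi'<0$ in
between. Choose $\psi$ and an interior point $s_0$ of $I$ so that
$\int\tM_z(s_0,|\psi'|)|\psi'|>0$. Apply $(iii)$ to
$f=s_0+\varepsilon\psi(\delta/\varepsilon)$. Its level sets are the parallel
sets $\{\delta<y\}$, $|y|<\varepsilon$, and
$\frac d{dy}R(\{\delta<y\})=1/\theta$ at $y=0$. So the slope of $f^*$ is
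$(\theta+o(1))|\psi'|$. Dividing by $\varepsilon$ and letting
$\varepsilon\to0$, we get
\[
q\int\big[\tM(s_0,\theta|\psi'|)-\tM(s_0,|\psi'|)\big]
\le\cC(A)\int\tM_z(s_0,\theta|\psi'|)\,|\psi'| .
\]
By convexity the left side is at least $(k-q)\int\tM_z(s_0,|\psi'|)|\psi'|$.
So, with $C$ independent of $t$,
\begin{equation}\label{kq}
k-q\le C\,|\cC(A)|\qquad\text{whenever }\theta\le2 .
\end{equation}

\emph{Step 2: small times.}
Let $\gamma=(4\pi t)^{-1/2}e^{-\delta^2/4t}$. Near $\partial A$,
\begin{gather*}
(\partial_t-L)\Phi(-\delta/\sqrt{2t})=\gamma L\delta,\\
(\partial_t-L)(t^i\gamma\phi)=t^{i-1}\gamma\big(i+\tfrac12\delta L\delta
+\delta\partial_\delta\big)\phi-t^i\gamma L\phi .
\end{gather*}
Solving the transport equations, as in the Minakshisundaram--Pleijel
construction, gives asymptotic expansions that may be differentiated in $t$:
\[
P_t\one_A\sim\Phi(-\delta/\sqrt{2t})+\gamma\sum_{i\ge1}t^i\phi_i,\qquad
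\int_{\partial A}P_t(\cdot,y)\sim\gamma\sum_{i\ge0}t^i\tilde\phi_i .
\]
Here $\tilde\phi_0=1$ on $\partial A$ and
$\partial_\delta\log\tilde\phi_0=-L\delta/2$. At $x$ we get $\phi_1=-H$ and
$\tilde\phi_1=L\tilde\phi_0=G/2-H^2/4$. The same holds in the model, with $G^*$
in place of $G$. Let $D_1(t)$ and $D_2(t)$ be the values of these two
quantities at $x$, minus those of the model at $R_0$. Then
\[
D_1=O(t^{3/2}),\qquad D_1'=O(1),\qquad
D_2=\frac{G-G^*}{4\sqrt\pi}\sqrt t+O(t^{3/2}).
\]
If $\rho>0$ these bounds hold for all $t>0$, by compactness, and we average
them over $T$. By \eqref{short}, $\E T^{3/2}=O(t^{3/2})$ and
$\E\sqrt T\sim\sqrt t$. By \eqref{J},
$\partial_r\E D_1(T)=-J[\E D_1'(T)]=O(r^{-2})$. So in both cases
\begin{gather*}
K_t\one_A(x)-V_t(R_0,R_0)=O(t^{3/2}),\qquad
t\partial_t\big[K_t\one_A(x)-V_t(R_0,R_0)\big]=O(t),\\
q-k_t(R_0,R_0)=\frac{G-G^*}{4\sqrt\pi}\sqrt t+o(\sqrt t).
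\end{gather*}
By \eqref{M1}, $R(A)=R_0+O(t^2)$. Replacing the radius $R_0$ by $R(A)$ then
changes $k_t$ and $t\partial_tV_t$ by $O(t^{3/2})$. Hence $\theta\to1$,
$\cC(A)=O(t)$, and $k-q=(G^*-G)\sqrt t/(4\sqrt\pi)+o(\sqrt t)$. Now \eqref{kq}
gives \eqref{claim}.

\emph{Step 3: conclusion.}
Let $\varphi$ be smooth with $\nabla\varphi(x)\ne0$. Choose $A$ whose boundary
near $x$ is the level set of $\varphi$, with outer normal
$e=\nabla\varphi/|\nabla\varphi|$. Put $a=\mathrm{Hess}\,\varphi(e,e)$. Then
$L\varphi=a+|\nabla\varphi|H$, and Bochner's formula gives
$\Gamma_2(\varphi)\ge a^2+|\nabla\varphi|^2G$. By \eqref{claim},
\[
\Gamma_2(\varphi)-\rho\Gamma(\varphi)\ge a^2+\frac{(L\varphi-a)^2}{n-1}
\ge\frac{(L\varphi)^2}n .
\]
Critical points are handled by perturbing $\varphi$.
\end{proof}

We end with some examples. The first is new to my knowledge. The other three
show which known results are limits of \eqref{iso}.

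\subsection*{Gaussian perimeter with a prescribed second moment}
Take $E=\R^n$, $x=0$ and $t=1/2$, and let $\gamma_n$ be the standard Gaussian
measure. Let $B$ be any ball, with radius $R$, and let $A$ be a domain with
$\gamma_n(A)=\gamma_n(B)$. Then \eqref{iso} reads
\[
\Per_{\gamma_n}(A)+\frac1{2R}\int_A|y|^2d\gamma_n\ \ge\
\Per_{\gamma_n}(B)+\frac1{2R}\int_B|y|^2d\gamma_n .
\]
So every ball, centred or not, minimises the Gaussian perimeter among domains
with the same measure and the same second moment.

\subsection*{The Bakry--Ledoux inequality}
Let $\rho=0$. Fix $t$ and let $R\to\infty$, adjusting $d$ so that
$V_t(d,R)=P_t\one_A(x)$. By scaling, \eqref{M1} and \eqref{M2} apply, and
$\cC(A)\to0$. We obtain
$\sqrt{2t}\,\Per_{t,x}(A)\ge\Phi'\circ\Phi^{-1}(P_t\one_A(x))$, which is the
inequality of \cite{BL96}. Each finite radius gives a further inequality.

\subsection*{L\'evy--Gromov and the sharp logarithmic Sobolev constant}
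Let $\rho=n-1$ and $\mu(E)=1$, and let $t\to\infty$. By \eqref{decay} and
\eqref{J}, $K_t(x,\cdot)\to1$ and $\cC(A)\to0$. So
\[
\Per_\mu(A)\ge C_n'\sin^{n-1}R\qquad\text{when}\qquad
\mu(A)=C_n'\int_0^R\sin^{n-1}y\,dy .
\]
This is the L\'evy--Gromov inequality. The proof of $(ii)\Rightarrow(iii)$ then
gives \eqref{comp} for $\mu$ with no correction term, as in \cite{BeM}.
Consequently, for $M$ as in Theorem \ref{main}, the inequality
$M(\int f\,d\mu,0)\le\int M(f,\Gamma(f))\,d\mu$ holds on $E$ as soon as it
holds for monotone functions on the model. Take $M(x,y)=-x\log x+\frac y{2nx}$,
for which the model inequality is that of Mueller and Weissler \cite{MW}. We
obtain the logarithmic Sobolev inequality with constant $\frac{n-1}{2\rho n}$,
the case that was out of reach in \cite[Section 5.3]{DMMR}.

\subsection*{Manifolds with Euclidean volume growth}
Let $E$ be an unweighted $n$-manifold with non-negative Ricci curvature and
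asymptotic volume ratio $\theta>0$. By a theorem of Li \cite{PLi},
$(4\pi t)^{n/2}P_t(x,y)\to1/\theta$ locally uniformly as $t\to\infty$. Take
$d=0$, and let $\omega_n$ be the volume of the unit ball of $\R^n$. Then
$R(A)\to R_0$, where $\omega_nR_0^n=\mu(A)/\theta$. Since
$\log(t^{n/2}P_t\one_A(x))$ converges, its derivative in $\log t$ tends to $0$
along some sequence of times. Along this sequence $\cC(A)=o(t^{-n/2})$, and
\eqref{iso} becomes
\[
\Per_\mu(A)\ge n(\omega_n\theta)^{1/n}\mu(A)^{(n-1)/n}.
\]
This is the sharp inequality of Brendle \cite{Br}; see also \cite{BK}.

\end{document}
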